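\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{defin}[theor]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{ex}[theor]{Example}

\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\bzs}{\boldsymbol{\zeta}'}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\vp}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\db}{\bar\partial}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Trs}{Tr_s}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the asymptotic expansion of analytic torsion on homogeneous spaces}
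\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of K\"ohler's asymptotic expansion, with explicit error bounds, of the equivariant Ray--Singer torsion of high powers of a line bundle. It covers arbitrary group elements on Hermitian symmetric spaces and elements with isolated fixed points on all flag manifolds. The torsion is written as a contour integral of a logarithm, to which Taylor's formula is applied. No earlier formula for the torsion is assumed. A constant left undetermined for the types $G_2$, $F_4$ and $E_8$ is shown to vanish.
\end{abstract}

\tableofcontents

\section{Introduction}

The holomorphic torsion of Ray and Singer \cite{RS} is a weighted sum of logarithms of regularised determinants of Dolbeault Laplacians. Its behaviour for high powers $L^\ell$ of a positive line bundle is the analytic input to the arithmetic Hilbert--Samuel theorem of Gillet and Soul\'e \cite{GS}. Bismut and Vasserot \cite{BV} found the two leading terms. Finski \cite{Fi} established a full expansion and computed the next two. For the equivariant torsion $T_t$ of \cite{K1} and isometries of finite order, K\"ohler \cite{K4} recently obtained an expansion and identified its logarithmic part.

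On homogeneous spaces K\"ohler \cite{K3} determined every coefficient and bounded the remainder. The aim of this article is a simpler proof of that result.

Let $G$ be a compact connected Lie group and $M=G/K$ a generalised flag manifold. Let $\Psi$ be the set of positive roots of $G$ which are not roots of $K$. Write $\rho$ for the Weyl vector and $\chi_{\rho+\mu}$ for the virtual character which Weyl's formula attaches to a weight $\mu$. Throughout, $L\to M$ is the invariant Hermitian line bundle of a weight $\lambda$ with $\pr{\al^\vee}{\lambda}>0$ for all $\al\in\Psi$.

An invariant Hermitian metric $g$ on $M$ is determined by the squared lengths $x_\al$, $\al\in\Psi$, of the standard root vectors. The K\"ahler metrics $g_{X_0}$ of \cite{KK,K3} are given by $x_\al=\al^\vee(X_0)$. We call $g$ \emph{normal} if it is induced by an ${\rm Ad}_G$-invariant scalar product on $\mathfrak g$.

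\begin{defin}\label{defzeta}
An exponential polynomial is a function on $\BZ$ given by a finite sum $P(k)=\sum_{\vp\in[0,2\pi[}q_\vp(k)e^{ik\vp}$ with polynomials $q_\vp$; these are uniquely determined. Following \cite{K2,K3}, let $\bz P$ and $\bzs P$ be the value and the derivative at $s=0$ of the meromorphic continuation of $\sum_{k\geq1}P(k)k^{-s}$. For $a\geq0$ let $\bz_{m,a}P$ be the value at $s=-m$ of the continuation of $\sum_{k\geq1}P(k)(k+a)^{-s}$.
\end{defin}

For $t\in G$, $\ell\in\BZ^+$ and $\al\in\Psi$ we abbreviate
\[
P_\al(k):=\chi_{\rho+\ell\lambda+k\al}(t),\quad
a_\al:=\pr{\al^\vee}{\rho},\quad
v_\al:=\pr{\al^\vee}{\ell\lambda},\quad
p_\al:=a_\al+v_\al .
\]
Let $d$ be the largest complex dimension of a component of the fixed point set $M^t$. The next two theorems contain \cite[Th.~1.2, Th.~1.3]{K3}. The constants $c_1,c_2>0$ are given in Eq.~(\ref{constants}) and depend neither on $\ell$ nor on $N$. The constant $c_2$ is the one in \cite{K3}.

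\begin{theor}\label{thmIsol}
Assume that $t$ has isolated fixed points on $M$. Then for any invariant Hermitian metric, in particular for $g_{X_0}$, and all $\ell,N\in\BZ^+$,
\[
T_t(M,L^\ell)=\sum_{\al\in\Psi}\left(-\log\frac{v_\al}{x_\al}\cdot\bz P_\al+\bzs P_\al
+\sum_{m=1}^{N-1}\frac{\bz_{m,a_\al}P_\al}{m(-v_\al)^m}\right)+R_1
\]
with $|R_1|<\dfrac{(N-1)!}{(2\pi\ell c_2)^N}\,c_1$.
\end{theor}

The formula in \cite{K3} has a further summand $\tilde C\chi_{\rho+\ell\lambda}(t)$, with $\tilde C=0$ when $G$ has no factor of type $G_2$, $F_4$ or $E_8$. By Th.~\ref{thmIsol}, $\tilde C=0$ holds for every $G$.

Let $\log^\ddagger(1+\xi)$ denote the formal series $-\sum_{m\geq1}(-\xi)^m/m$. The superscript $[\deg_\ell>-N]$ selects the terms $e^{i\ell\psi}\ell^j$ with $j>-N$.

\begin{theor}\label{thmSymm}
Assume that $G/K$ is Hermitian symmetric with any invariant metric or, more generally, that the metric on $G/K$ is normal. Then for all $t\in G$ and $\ell,N\in\BZ^+$,
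\begin{align}\label{expansion}
T_t(M,L^\ell)={}&\sum_{\al\in\Psi}\Big(-\log\frac{v_\al}{x_\al}\cdot\bz P_\al+\bzs P_\al\Big)\nonumber\\
&-\sum_{\al\in\Psi}\bz\Big(P_\al(k)\log^\ddagger\Big(1+\frac{k+a_\al}{v_\al}\Big)\Big)^{[\deg_\ell>-N]}+R_2
\end{align}
with $|R_2|<\dfrac{(d+N-1)!}{(2\pi\ell c_2)^N}\,c_1$.
\end{theor}

The proof in \cite{K3} starts from the closed formulae for the torsion in \cite{K2,KK}. It expands a derivative of the Lerch zeta function, bounds the remainder through Lerch's transformation formula, transfers the result to finite sums $\sum P(k)\log k$, and cancels the surplus terms by an identity for harmonic numbers. For non-symmetric spaces the closed formula itself rests on a tower of fibrations and on Ma's submersion formula or the arithmetic Lefschetz formula.

Here both theorems come from the identity
\begin{equation}\label{exact}
T_t(M,L^\ell)=-\sum_{\al\in\Psi}S_{P_\al}\Big(\log\frac{z(z+p_\al)}{x_\al}\Big),
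\end{equation}
where $S_P$ is a contour integral with an exponentially decaying kernel (Section~\ref{secContour}). Expanding the logarithm gives all coefficients and the error bound in one step (Section~\ref{secAsympt}). For normal metrics, Eq.~(\ref{exact}) is read off from Kostant's formula for the Laplacian (Section~\ref{secTorsion}). These metrics are in general not K\"ahler, but at isolated fixed points a change of metric is elementary and needs no K\"ahler condition (Section~\ref{secIsol}). This takes the place of the fibrations.

The tools are classical. The integral $S_P$ is a form of the Abel--Plana--Lindel\"of summation formula \cite{Li}, which was used for determinants on projective spaces by Spreafico \cite{Sp}. Section~\ref{secAsympt} is modelled on the derivation of Stirling's series from Binet's second formula. For symmetric spaces the zeta function in Prop.~\ref{spectral} and the method of counting multiplicities are due to K\"ohler (\cite[Th.~5]{K2}, \cite[Prop.~5.1]{KK}), and the reflection symmetry of $P_\al$ is used in \cite{K2,K3} as well. The variation of the metric follows Ray and Singer \cite{RS}. The further results of \cite{K3}, such as those on torsion forms, are not treated here.

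\section{A contour integral for regularised sums}\label{secContour}

For $\vp\in[0,2\pi[$ set $\kappa_\vp(z):=e^{i\vp z}/(1-e^{2\pi iz})$. Let $\gamma$ be the line $\Re z=\frac12$, oriented upwards. Consider functions $f$ which are holomorphic for $\Re z>0$, of polynomial growth on $\gamma$ and integrable over $]0,\frac12]$. Define
\begin{align*}
S_\vp f&:=\int_\gamma f\kappa_\vp\,dz\qquad(\vp\neq0),\\
S_0f&:=\int_\gamma f\cdot(\kappa_0-{\bf 1}_{\Im z>0})\,dz-\int_0^{1/2}f\,dz .
\end{align*}
For $P$ as in Def.~\ref{defzeta} put $S_P(f):=\sum_\vp S_\vp(q_\vp f)$. All logarithms are the branches on $\Re z>0$ which are real on the positive axis.

Let $\delta(\vp)$ be the least absolute value of a non-zero element of $\vp+2\pi\BZ$. From $\kappa_\vp(\frac12+iy)=e^{i\vp/2}e^{-\vp y}/(1+e^{-2\pi y})$ one sees that in both cases the kernel on $\gamma$ has modulus at most $e^{-\delta(\vp)|y|}$.

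\begin{lemma}\label{bound}
Let $a\geq0$, $m\in\BZ^+$ and $\delta:=\delta(\vp)$. If $|f(z)|\leq|z+a|^m$ for $\Re z>0$, then
\[
|S_\vp f|<2e^{\delta(a+1/2)}\,m!\,\delta^{-m-1}.
\]
\end{lemma}
\begin{proof}
With $A:=a+\frac12$ one has $|z+a|\leq A+|\Im z|$ on $\gamma$. Hence
\[
|S_\vp f|\leq\int_a^Ay^m\,dy+2\int_A^\infty y^me^{-\delta(y-A)}\,dy
<2e^{\delta A}\int_0^\infty y^me^{-\delta y}\,dy.\qedhere
\]
\end{proof}

\begin{lemma}\label{summation}
Let $q$ be a polynomial, and let $u(z)=z+a$ with $a\geq0$ or $u(z)=z(z+p)$ with $p>0$. If $\vp=0$, assume that $u(0)=0$ and $q\in\BC[u]\cdot u'$. Then $\sum_{k\geq1}e^{ik\vp}q(k)u(k)^{-s}$ has a meromorphic continuation to $\BC$, which equals $S_\vp(qu^{-s})$ for $\Re s<1$.
\end{lemma}
\begin{proof}
Set $f:=qu^{-s}$. The function $\kappa_\vp$ is bounded at distance $\geq\frac12$ from $\BZ$, and its residue at $k\in\BZ$ is $-e^{ik\vp}/2\pi i$. For $\Re s\gg0$, moving $\gamma$ to the right therefore gives
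\[
\sum_{k\geq1}e^{ik\vp}f(k)=\int_\gamma f\kappa_\vp\,dz .
\]
The integrals over $\gamma$ in the definition of $S_\vp f$ are entire in $s$. This settles the case $\vp\neq0$. For $\vp=0$ we may assume $q=u^ju'$, and there remains the term
\[
\int_{1/2}^{1/2+i\infty}f\,dz=-\frac{u(1/2)^{j+1-s}}{j+1-s}.
\]
The right hand side is meromorphic in $s$. As $u(0)=0$, it equals $-\int_0^{1/2}f\,dz$ for $\Re s<1$.
\end{proof}

For $u=z$ the lemma applies to every $q$. Thus for any exponential polynomial $P$ and any polynomial $F$,
\begin{equation}\label{zetaS}
S_P(F)=\bz(PF),\qquad S_P(\log z)=-\bzs P.
\end{equation}

\begin{cor}\label{quadratic}
Assume that $P(-p-k)=-P(k)$ for some $p\in\BZ^+$ and all $k$. Then the continuation of $\sum_{k\geq1}P(k)(k(k+p))^{-s}$ equals $S_P\big((z(z+p))^{-s}\big)$ for $\Re s<1$.
\end{cor}
\begin{proof}
Take $u=z(z+p)$. The polynomial $q_0$ inherits the symmetry of $P$, so it is an odd polynomial in $2z+p=u'$. Since $(u')^2=4u+p^2$, it lies in $\BC[u]\cdot u'$.
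\end{proof}

\section{Analytic torsion for normal metrics}\label{secTorsion}

Fix a maximal torus $T\subset K$ and positive roots $\Sigma^+=\Sigma_K^+\,\dot\cup\,\Psi$, where $K$ is the centraliser of an element of the closed positive chamber. Let $W$ be the Weyl group of $G$ and $s_\al$ the reflection in a root $\al$. Write $e^\mu$ for the function $e^{2\pi i\mu(\cdot)}$ on $\mathfrak t$. A root is orthogonal to $\lambda$ exactly when it is a root of $K$. After conjugation we can assume that $t=e^X$ with $X\in\mathfrak t$.

At the base point of $M$ we have $T^{1,0}M=\bigoplus_{\al\in\Psi}\mathfrak g_\al$ and $T^{0,1}M=\mathfrak n^-:=\bigoplus_{\al\in\Psi}\mathfrak g_{-\al}$. The root vectors $E_\al$ are normalised so that $E_\al$, $E_{-\al}=-\overline{E_\al}$ and their bracket form a standard $\mathfrak{sl}_2$-triple, and $x_\al=\|E_\al\|_g^2$.

Given an invariant scalar product on $\mathfrak g$, let $\|\mu\|$ be the norm of the differential of $e^\mu$ at $0$. The corresponding normal metric has $x_\al=2/\|\al\|^2$. If $G/K$ is symmetric, every simple factor of $G$ not contained in $K$ contributes one irreducible summand to the isotropy representation. By Schur's lemma all invariant metrics are then normal.

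Let $\square=(\db+\db^*)^2$ act on the forms $\mathfrak A^{0,\bullet}(M,L^\ell)$, and let $Q$ be multiplication by the degree. Powers $\square^{-s}$ are taken to be zero on $\ker\square$.

\begin{defin}[\cite{K1}]
The equivariant torsion is $T_t(M,L^\ell):=Z'(0)$, where $Z(s):=-\Trs(tQ\square^{-s})$ is continued from $\Re s\gg0$.
\end{defin}

We first record the shape of the characters.

\begin{lemma}\label{characters}
One has $P_\al(-p_\al-k)=-P_\al(k)$. Furthermore $P_\al$ is a finite sum
\begin{equation}\label{monomials}
P_\al(k)=\sum_{w\in W}\sum_{r=0}^{d}\sum_{n\geq0}f_{\al,w,r,n}\,
e^{2\pi i\,w(\rho+\ell\lambda+k\al)(X)}\,v_\al^r\,(k+p_\al)^n
\end{equation}
with coefficients independent of $k$ and $\ell$. If $d=0$, then only $r=n=0$ occurs, and $w\al(X)\notin\BZ$ for all $w$.
\end{lemma}
\begin{proof}
Put $\mu:=\rho+\ell\lambda+k\al$. The symmetry follows from $s_\al\mu=\rho+\ell\lambda-(k+p_\al)\al$ and $\chi_{s_\al\mu}=-\chi_\mu$.

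Set $\Sigma_t:=\{\beta\in\Sigma^+\mid\beta(X)\in\BZ\}$, and let $D$ be the differential operator on $\mathfrak t$ with $De^\nu=\prod_{\beta\in\Sigma_t}\pr\beta\nu\,e^\nu$. The Taylor series of the Weyl denominator $\Delta$ at $X$ starts with a non-zero multiple of $\prod_{\beta\in\Sigma_t}\beta$. Hence $D\Delta(X)\neq0$, as $F(\partial)F>0$ for every real homogeneous polynomial $F\neq0$. Applying $D$ to $\chi_\mu\Delta=\sum_w\sign(w)e^{w\mu}$ yields
\[
\chi_\mu(t)=\frac1{D\Delta(X)}\sum_{w\in W}\sign(w)\,e^{2\pi i\,w\mu(X)}\prod_{\beta\in\Sigma_t}\pr{\beta}{w\mu}.
\]
The numbers $f_{\al,w,r,n}$ are defined by multiplying out the product with
\[
\mu=s_\al\rho+v_\al\frac{s_\al\lambda}{\pr{\al^\vee}{\lambda}}+(k+p_\al)\al .
\]
The factor of $\beta$ contains the variable $v_\al$ only if $\beta\in\pm ws_\al\Psi$. Since $ws_\al\Psi$ is the set of weights of $T^{1,0}M$ at the fixed point $ws_\al K$, the number of these $\beta\in\Sigma_t$ is the dimension of $M^t$ at that point. Thus $r\leq d$.

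If $d=0$, then $W\Psi$ does not meet $\pm\Sigma_t$. So $w\al(X)\notin\BZ$, and every $\beta\in W\Sigma_t$ is orthogonal to $\lambda$. This also applies to $s_\al\beta=\beta-\pr{\al^\vee}\beta\al$, which forces $\beta\perp\al$. Hence $n=0$.
\end{proof}

Let $b_\al$, $\al\in\Psi$, be real numbers such that $E_\al\mapsto b_\al E_\al$ commutes with $K$. Let $B$ be the invariant derivation of $\Lambda T^{*0,1}M$ which multiplies the form dual to $E_{-\al}$ by $b_\al$. Set $Z_B(s):=-\Trs(tB\square^{-s})$. For $b_\al\equiv1$ this is $Z(s)$; the general case is needed in Section~\ref{secIsol}.

\begin{prop}\label{spectral}
For a normal metric, any $t\in G$ and $\Re s\gg0$,
\[
Z_B(s)=\sum_{\al\in\Psi}b_\al\sum_{k\geq1}P_\al(k)\Big(\frac{k(k+p_\al)}{x_\al}\Big)^{-s}.
\]
Consequently $Z_B(0)=\sum_\al b_\al S_{P_\al}(1)$, and Eq.~(\ref{exact}) holds.
\end{prop}
\begin{proof}
Let $V_{\rho+\mu}$ be the irreducible representation of highest weight $\mu$. The corresponding isotypic component of $\mathfrak A^{0,\bullet}(M,L^\ell)$ is $V_{\rho+\mu}\otimes C_\mu$, where
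\[
C_\mu:=\big(V_{\rho+\mu}^*\otimes\Lambda(\mathfrak n^-)^*\otimes\BC_{\ell\lambda}\big)^K,
\]
and $\db$ acts as the differential of the Lie algebra cohomology of $\mathfrak n^-$ with values in $V_{\rho+\mu}^*$ \cite{Bott}.

Kostant's theorem \cite[Th.~5.7]{Kos} states that, for a normal metric, the Laplacian of this differential acts on the $K$-type of lowest weight $-\nu$ in $V_{\rho+\mu}^*\otimes\Lambda(\mathfrak n^-)^*$ as $\frac12(\|\rho+\mu\|^2-\|\rho+\nu\|^2)$. (It is formulated for the Killing form. The complex is a tensor product over the simple factors, so these may be rescaled separately.) Therefore
\begin{equation}\label{kostant}
\square=\tfrac12\big(\|\rho+\mu\|^2-\|\rho+\ell\lambda\|^2\big)\quad\text{on }V_{\rho+\mu}\otimes C_\mu .
\end{equation}

The $T$-equivariant supertrace of $-B$ on $\Lambda(\mathfrak n^-)^*$ is
\[
\sum_{\al\in\Psi}b_\al e^\al\prod_{\beta\in\Psi\setminus\{\al\}}(1-e^\beta)
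=\prod_{\beta\in\Psi}(1-e^\beta)\sum_{\al\in\Psi}\sum_{k\geq1}b_\al e^{k\al},
\]
where the last sum is a formal series. By Weyl's formulae, the mean of a class function $F$ over $K$ is the constant term of $F\prod_{\beta\in\Sigma_K^+}(1-e^\beta)$, and
\[
\overline{\chi_{\rho+\mu}}\prod_{\beta\in\Sigma^+}(1-e^\beta)=\sum_{w\in W}\sign(w)\,e^{\rho-w(\rho+\mu)}.
\]
So $-\Trs(B|C_\mu)$ is the sum of $\sign(w)\,b_\al$ over all $(\al,k,w)$ with
\[
w(\rho+\mu)=\rho+\ell\lambda+k\al,\qquad k\geq1 .
\]

If $\rho+\ell\lambda+k\al$ is singular, then $(\al,k)$ does not occur and $P_\al(k)=0$. Otherwise it occurs for exactly one pair $(\mu,w)$. Then $\sign(w)\chi_{\rho+\mu}(t)=P_\al(k)$, and the eigenvalue (\ref{kostant}) is $\frac12\|\al\|^2k(k+p_\al)>0$. Summing over $\mu$ proves the formula.

By Lemma~\ref{characters} and Cor.~\ref{quadratic}, the continuation to $\Re s<1$ is
\[
Z_B(s)=\sum_{\al\in\Psi}b_\al\, S_{P_\al}\big((z(z+p_\al)/x_\al)^{-s}\big).
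\]
Now evaluate and differentiate at $s=0$.
\end{proof}

\section{Asymptotic expansion of the torsion}\label{secAsympt}

With $\delta_{\al,w}:=\delta(2\pi\,w\al(X))$ and the coefficients of Lemma~\ref{characters}, set
\begin{equation}\label{constants}
c_1:=\sum_{\al,w,r,n}\frac{2\,n!\,|f_{\al,w,r,n}|\,e^{\delta_{\al,w}(a_\al+1/2)}}{\delta_{\al,w}^{\,r+n+1}},
\qquad
c_2:=\min_{\al,w}\frac{\delta_{\al,w}\pr{\al^\vee}{\lambda}}{2\pi}.
\end{equation}

\begin{prop}\label{taylor}
For any $t\in G$ and any $x_\al>0$, the right hand side of Eq.~(\ref{exact}) has the expansion (\ref{expansion}), with the bound for $R_2$ stated there.
\end{prop}
\begin{proof}
Fix $\al$ and omit it from the notation. With $\xi:=(z+a)/v$,
\[
\log\frac{z(z+p)}{x}=\log\frac vx+\log z+\log(1+\xi).
\]
By Eq.~(\ref{zetaS}) the first two summands produce the first line of (\ref{expansion}).

For the third, take one term of (\ref{monomials}) and let $\vp\equiv2\pi\,w\al(X)$ modulo $2\pi$. Since $z+p=v(1+\xi)$, this term contributes
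\[
v^{r+n}S_\vp\big(h(\xi)\big),\qquad h(\xi):=(1+\xi)^n\log(1+\xi),
\]
times a factor of modulus $|f_{\al,w,r,n}|$. The monomial $v^{r+n}\xi^j$ has degree $>-N$ in $\ell$ exactly when $j<m:=N+r+n$. Let $h_{<m}$ be the Taylor polynomial of $h$ at $0$ of order $m-1$. By Eq.~(\ref{zetaS}), replacing $h$ by $h_{<m}$ in every term gives the truncated sum in the second line of (\ref{expansion}).

As $m>n$, we have $h^{(m)}(\xi)=\pm\, n!\,(m-n-1)!\,(1+\xi)^{n-m}$. For $\Re\xi\geq0$ one has $|1+\xi|\geq1$, so Taylor's formula on the segment from $0$ to $\xi$ shows that
\[
|h(\xi)-h_{<m}(\xi)|\leq\frac{n!\,(N+r-1)!}{m!}\cdot\frac{|z+a|^m}{v^m}\qquad(\Re z>0).
\]
With $\delta=\delta_{\al,w}$, Lemma~\ref{bound} gives
\[
v^{r+n}\big|S_\vp\big(h(\xi)-h_{<m}(\xi)\big)\big|
<\frac{(N+r-1)!}{(\delta v)^N}\cdot\frac{2\,n!\,e^{\delta(a+1/2)}}{\delta^{r+n+1}}.
\]
Sum over all terms, using $r\leq d$ and $\delta v\geq2\pi\ell c_2$.
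\end{proof}

\begin{proof}[Proof of Th.~\ref{thmSymm}]
Combine Prop.~\ref{spectral} and Prop.~\ref{taylor}.
\end{proof}

\begin{ex}
For ${\cal O}(1)\to\mathbb P^1\BC$ and $t=1$ one has $P_\al(k)=2k+\ell+1$, $a_\al=1$ and $v_\al=\ell$. With $x_\al=\frac1{2\pi}$ and $N=1$, Th.~\ref{thmSymm} reads
\[
T=\Big(\frac\ell2+\frac23\Big)\log\ell+2\zeta'(-1)+\frac{\log2\pi}6+\frac7{12}+O(\ell^{-1}),
\]
where $\frac7{12}=-\bz(k+1)$. This agrees with \cite[Th.~1.3]{Fi}.
\end{ex}

\section{The case of isolated fixed points}\label{secIsol}

We use the standard localisation of the heat trace (see \cite[Ch.~2 and Ch.~6]{BGV}). Let $H_\tau$, $0\leq\tau\leq1$, be a smooth family of generalised Laplacians on a graded bundle over a compact manifold. Suppose that they commute with a bundle map $t$ which covers an isometry with isolated fixed points. Then for any bundle endomorphism $B$,
\begin{equation}\label{heat}
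\Trs(tBe^{-\theta H_\tau})=\sum_{y\in M^t}\frac{\Trs(tB)_{|y}}{|\det_\BR(1-dt_y)|}+O(\sqrt\theta)\qquad(\theta\searrow0),
\end{equation}
uniformly in $\tau$. This is the Gaussian integral of the leading term of the heat kernel near each fixed point. It applies to $2\square$ for any Hermitian metric.

\begin{prop}\label{variation}
If $t$ has isolated fixed points, then Eq.~(\ref{exact}) holds for every invariant Hermitian metric $g$.
\end{prop}
\begin{proof}
Choose a normal metric $g_0$ with squared lengths $x_\al^0$, and set $b_\al:=\log(x_\al/x_\al^0)$. The map $E_\al\mapsto b_\al E_\al$ commutes with $K$, since both metrics are invariant. The numbers $x_\al^0e^{\tau b_\al}$ define invariant metrics $g_\tau$ with $g_1=g$. Their volume forms are proportional, so the $L^2$-product of $g_\tau$ is a constant multiple of $(e^{-\tau B}\cdot,\cdot)_{g_0}$. Hence $\db_\tau^*=e^{\tau B}\db_0^*e^{-\tau B}$ and, with supercommutators,
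\[
\partial_\tau\square_\tau=[\db,[B,\db_\tau^*]].
\]

By the Borel--Weil--Bott theorem \cite{Bott}, the cohomology of $L^\ell$ is $V_{\rho+\ell\lambda}$, placed in degree $0$. By Eq.~(\ref{kostant}) the isotypic component $\mu=\ell\lambda$ is harmonic for $g_0$. It therefore lies in degree $0$, where $Q=B=0$.

On each other isotypic component $\square_\tau$ is an invertible matrix, and $A:=t\square_\tau^{-s-1}$ commutes with $Q$, $\db$ and $\db_\tau^*$. As $[Q,\db]=\db$ and $\Trs$ vanishes on supercommutators, we get there
\begin{align*}
\partial_\tau\Trs(tQ\square_\tau^{-s})
&=-s\Trs\big(Q[\db,[B,\db_\tau^*]]A\big)
=-s\Trs\big(\db[B,\db_\tau^*]A\big)\\
&=s\Trs\big(B(\db_\tau^*\db+\db\db_\tau^*)A\big)
=s\Trs(tB\square_\tau^{-s}).
\end{align*}
For $\Re s\gg0$ the sum over the components converges absolutely, with a bound independent of $\tau$. Thus
\begin{equation}\label{difference}
Z(s;g_1)-Z(s;g_0)=s\int_0^1Z_B(s;g_\tau)\,d\tau .
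\end{equation}

Now $Z_B(s;g_\tau)=-\frac1{\Gamma(s)}\int_0^\infty\theta^{s-1}\Trs(tBe^{-\theta\square_\tau})\,d\theta$. Only positive degrees contribute, so the supertrace decays exponentially as $\theta\to\infty$, uniformly in $\tau$. By Eq.~(\ref{heat}), $Z_B(s;g_\tau)$ is therefore holomorphic for $\Re s>-\frac12$ and locally bounded uniformly in $\tau$. Moreover $-Z_B(0;g_\tau)$ is the sum over the fixed points in Eq.~(\ref{heat}), which does not depend on $\tau$. Eq.~(\ref{difference}) and Prop.~\ref{spectral} now give
\[
Z'(0;g_1)-Z'(0;g_0)=Z_B(0;g_0)=\sum_{\al\in\Psi}\log\frac{x_\al}{x_\al^0}\cdot S_{P_\al}(1).
\]
The right hand side of Eq.~(\ref{exact}) changes by the same amount, and Eq.~(\ref{exact}) holds for $g_0$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{thmIsol}]
By Prop.~\ref{variation} and Prop.~\ref{taylor}, the expansion (\ref{expansion}) holds with $d=0$. By Lemma~\ref{characters}, $P_\al$ has degree $0$ in $\ell$. So the truncated sum in (\ref{expansion}), including its sign, is
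\[
\sum_{\al\in\Psi}\sum_{m=1}^{N-1}\frac{\bz\big((k+a_\al)^mP_\al(k)\big)}{m(-v_\al)^m}.
\]
By the same lemma the angle $\vp=0$ does not occur in $P_\al$. Lemma~\ref{summation} with $u=z+a_\al$ and Eq.~(\ref{zetaS}) thus show that
\[
\bz_{m,a_\al}P_\al=S_{P_\al}\big((z+a_\al)^m\big)=\bz\big((k+a_\al)^mP_\al(k)\big).\qedhere
\]
\end{proof}

\begin{rem}
The symmetry of $P_\al$ gives
\[
\sum_{k\geq1}P_\al(k)(k+p_\al)^{-s}=-\sum_{k>p_\al}P_\al(-k)k^{-s}.
\]
For isolated fixed points, differentiating at $s=0$ and using Lemma~\ref{summation} turns Eq.~(\ref{exact}) into
\[
T_t(M,L^\ell)=\sum_{\al\in\Psi}\Big(\bzs\big(P_\al(k)-P_\al(-k)\big)+\log x_\al\cdot\bz P_\al-\sum_{k=1}^{p_\al}P_\al(-k)\log k\Big).
\]
For $g_{X_0}$ this is the formula of Kaiser and K\"ohler \cite[Th.~5.4, Th.~7.1]{KK} from which \cite{K3} starts. So Prop.~\ref{spectral} and Prop.~\ref{variation} reprove what is quoted in \cite{K3}. The asymptotic analysis itself consists of Section~\ref{secContour}, Lemma~\ref{characters} and Prop.~\ref{taylor}.
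\end{rem}

\end{document}
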